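\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Q}[thm]{Question}
\newtheorem*{conj}{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Locally maximal product-free sets in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subset $S$ of a finite group $G$ is product-free if $S\cap SS=\emptyset$. The group is filled if $S\cup SS$ contains every non-identity element whenever $S$ is product-free and maximal under inclusion. Elementary abelian $2$-groups are filled, and in 1974 Street and Whitehead asked which other groups are. We prove that there are only finitely many others. We also prove that the eleven known examples are the only ones, with the possible exception of groups which map onto one of eleven specified sporadic simple groups. In particular we determine all soluble filled groups.
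\end{abstract}

\section{Introduction and statements of results}

All groups in this paper are finite. We write $C_n$ for the cyclic group of order $n$, $D_{2n}$ for the dihedral group of order $2n$, and $D_8*Q_8$ for the central product of $D_8$ with the quaternion group.

A subset $S$ of a group $G$ is \emph{product-free} if there are no $x,y,w\in S$, distinct or not, with $xy=w$. A product-free set is \emph{locally maximal} if it lies in no larger product-free set, and it is \emph{complete} if $G\setminus\{1\}\subset S\cup SS$. Every complete product-free set is locally maximal. We call $G$ \emph{filled} if the converse holds in $G$. Street and Whitehead~\cite{SW} observed that elementary abelian $2$-groups are filled and raised the following question.

\begin{Q}\label{Qmain}
Which other groups are filled?
\end{Q}

Our answer is given in Theorems~\ref{finite} and~\ref{main}. We first describe what was known.

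\begin{defi}
Let $\cL$ consist of the elementary abelian $2$-groups, including the trivial group, together with
\[
\begin{gathered}
C_3,\quad C_5,\quad D_6,\quad D_8,\quad D_{10},\quad D_{12},\quad D_{14},\quad D_{22},\\
D_8\times C_2,\quad D_8*Q_8,\quad (D_8*Q_8)\times C_2 .
\end{gathered}
\]
\end{defi}

Street and Whitehead treated abelian groups, and Anabanti and Hart~\cite{AH} treated groups of odd order. The remaining cases of the next theorem are due to Anabanti, Erskine and Hart~\cite{AEH}, whose proof is partly computational.

\begin{thm}[\cite{SW,AH,AEH}]\label{known}
Every group in $\cL$ is filled. If $G$ is filled, then the following hold.
\begin{enumerate}
\item Every quotient of $G$ is filled.
\item If $G$ has a normal subgroup of index $3$, then $G\cong C_3$.
\item If $G$ is nilpotent, or has odd order, or has order $2^ap$ with $p$ an odd prime, or has order at most $2000$, then $G\in\cL$.
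\end{enumerate}
\end{thm}

\begin{conj}[\cite{AEH}]
Every filled group belongs to $\cL$.
\end{conj}

Theorem~\ref{known} leaves infinitely many soluble groups undecided, and it says nothing about the non-abelian simple groups of order greater than $2000$. We prove the following.

\begin{thm}\label{finite}
Up to isomorphism, only finitely many filled groups are not elementary abelian $2$-groups.
\end{thm}

We can say much more about where a further example could lie.

\begin{defi}
Let $\cE$ consist of the sporadic simple groups
\[
J_1,\quad J_3,\quad J_4,\quad Co_1,\quad He,\quad HN,\quad Th,\quad O'N,\quad Ly,\quad \mathbb B,\quad \mathbb M .
\]
\end{defi}

\begin{thm}\label{main}
Let $G$ be a group with no quotient in $\cE$. Then $G$ is filled if and only if $G\in\cL$. In particular the conjecture holds for soluble groups, for alternating groups and for simple groups of Lie type.
\end{thm}

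\begin{rem}
We do not decide whether the groups in $\cE$ are filled, so we do not prove the whole conjecture. By Theorem~\ref{known}(1) and Theorem~\ref{main}, it is now equivalent to the assertion that none of these eleven groups is filled.
\end{rem}

\section{An outline of the paper}

To show that a group is not filled, we construct a product-free set $S$ and an element $g\neq1$ such that no product-free set containing $S$ can contain $g$ or two elements with product $g$. In most cases $S$ contains nearly all of a coset of a large subgroup. One or two further elements of $S$ then exclude an entire coset from every extension of $S$.

Section~\ref{sblock} sets up this criterion. The constructions fall into four parts.
\begin{enumerate}
\item In Section~\ref{skernel} we bound the order of a filled group which has a quotient in $\cE$.
\item In Section~\ref{sindex} we treat normal subgroups of index $5$ and $2$.
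\item In Section~\ref{saffine} we treat the affine groups which could be minimal soluble counterexamples.
\item In Section~\ref{sperm} we treat permutation groups of small rank.
\end{enumerate}
The theorems are deduced in Section~\ref{sgeneral}. The classification of finite simple groups is used there, but only for insoluble groups.

\section{Blocked elements}\label{sblock}

\begin{defi}
Let $S\subset G$ be product-free. An element $x$ is \emph{blocked} if $x\in SS\cup SS^{-1}\cup S^{-1}S$ or $x^2\in S$. An element $g\ne1$ is a \emph{witness} if $g$ is blocked and, whenever $g=xy$, at least one of $x,y$ is blocked.
\end{defi}

The four kinds of blocked element are those in the criterion for local maximality of Giudici and Hart~\cite[Lemma 3.1]{GH}.

\begin{lem}\label{witness}
If some product-free subset $S$ of $G$ has a witness $g$, then $G$ is not filled.
\end{lem}
\begin{proof}
Extend $S$ to a locally maximal product-free set $S'$. No element blocked by $S$ lies in $S'$. Hence $g\notin S'\cup S'S'$.
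\end{proof}

\begin{lem}[folklore]\label{half}
Let $K$ be a subgroup of $G$, and let $X\subset aK$ and $Y\subset Kb$ satisfy $|X|+|Y|>|K|$. Then $XY=aKb$.
\end{lem}
\begin{proof}
If $w\in aKb$, then the subsets $X$ and $wY^{-1}$ of $aK$ must meet.
\end{proof}

\begin{defi}
For $z\in G\setminus\{1\}$, let $\Lambda(z)$ be the graph on $G$ in which the neighbours of $x$ are
\[
zx,\quad z^{-1}x,\quad xz,\quad xz^{-1},\quad x^{-1}z,\quad zx^{-1}.
\]
\end{defi}

Thus $x$ and $y$ are adjacent exactly when one of $x,y,z$ is a product of the other two. There is a loop at $x$ exactly when $x^2=z$, and an independent set is understood to contain no vertex with a loop. If $z\in S$, then every neighbour of an element of $S$ is blocked. The next lemma follows because a relation $xy=w$ has either one or three terms in any subgroup of index $2$.

\begin{lem}\label{indep}
Let $N$ have index $2$ in $G$, let $z\in N\setminus\{1\}$, and let $T\subset G\setminus N$ be independent in $\Lambda(z)$. Then $T\cup\{z\}$ is product-free.
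\end{lem}

\section{Quotients with a large kernel}\label{skernel}

\begin{prop}\label{kernel}
Let $Q=G/N$ contain an element $c$ of prime order $p\ge17$ whose centraliser is $\langle c\rangle$. If $|N|>8|Q|^2$, then $G$ is not filled.
\end{prop}
\begin{proof}
We work in the graph $\Lambda(c)$ on $Q$. The neighbours of $c^i$ are $c^{i+1}$, $c^{i-1}$ and $c^{1-i}$. Every square root of a non-trivial power of $c$ lies in $\langle c\rangle$, so the only loop is at $c^{(p+1)/2}$.

Put $Q_0=Q\setminus\{1,c,c^2,c^4,c^5\}$. Since $p\ge17$, the elements $c^{-2}$, $c^{-5}$ and $c^{(p+3)/2}$ form an independent subset of $Q_0$. Extend it to a maximal independent subset $I$ of $Q_0$. Every element of $Q_0\setminus I$, including $c^{(p+1)/2}$, has a neighbour in $I$. The elements $c^{3},c^{-3},c^6,c^{-4}$ and $c^{(p+5)/2}$ are each adjacent to one of the three initial elements, so they are not in $I$. Hence the only edge within $I\cup\{c^4,c^5\}$ joins $c^4$ to $c^5$.

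Let $g\in G$ have image $c$, and put $C=gN\setminus\{g\}$. From each coset belonging to $I$ choose two distinct elements uniformly at random, independently for different cosets. Let $B$ be the set of chosen elements, and put
\[
S=C\cup B\cup\{g^4,g^5\}.
\]

Consider a relation $xy=w$ in $S$. If two of its terms lie in $C$, then the third has image $1$ or $c^2$, which is impossible. If exactly one term lies in $C$, then the other two have adjacent images. They are therefore $g^4$ and $g^5$, and the term in $C$ is one of $g,g^{-1},g^9$. This too is impossible.

So all the terms lie in $B\cup\{g^4,g^5\}$. We cannot have $x=y$ and $w\in\{g^4,g^5\}$, since $x$ would have image $c^2$ or $c^{(p+5)/2}$. Hence some element of $B$ occurs exactly once in the relation. Conditioning on all the other choices, we see that each such relation has probability at most $1/(|N|-1)$. There are at most $2(2|I|+2)^2<|N|-1$ of them, because $x$ and $y$ determine the coset of $w$. We may therefore fix $B$ so that $S$ is product-free.

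By Lemma~\ref{half}, all elements with image $1$ or $c^2$ are blocked. Suppose that $x$ has image in $Q_0\setminus I$, and let $b$ range over the two elements of $B$ in an adjacent coset. One of the six expressions $xb^{-1}$, $bx^{-1}$, $b^{-1}x$, $x^{-1}b$, $bx$, $xb$ then takes two distinct values in $gN$. One of these values is in $C$, so $x$ is blocked. Thus every unblocked element has image in $I\cup\{c,c^4,c^5\}$.

The element $g=g^5g^{-4}$ is blocked. Suppose that $g=xy$ with $x,y$ unblocked. Neither image is $1$, so neither is $c$. The two images are adjacent, so they are $c^4$ and $c^5$. But $c^9\ne c$. Hence $g$ is a witness.
\end{proof}

\section{Normal subgroups of index five and two}\label{sindex}

We need a theorem of Hughes and Thompson~\cite{HT} and Kegel~\cite{Keg}: if $N$ is a normal subgroup of prime index $p$, and every element outside $N$ has order $p$, then $N$ is nilpotent. The next proposition complements \cite[Lemma 2.5]{AH}, which applies when some element outside $N$ has order $5$.

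\begin{prop}\label{five}
Let $\varphi:G\to\Z/5\Z$ be a surjective homomorphism whose kernel $N$ is not nilpotent. Then $G$ is not filled.
\end{prop}
\begin{proof}
There is $z\notin N$ with $z^5\ne1$. Replacing $z$ by another generator of $\langle z\rangle$, we may assume that $\varphi(z)=2$. Put
\[
C=\varphi^{-1}(4)\setminus\{z^2,z^{-3}\},\qquad S=C\cup\{z,z^{-2}\}.
\]
The only additive relations in $\varphi(S)=\{1,2,4\}$ are $1+1=2$, $2+2=4$ and $2+4=1$. None of them lifts to $S$, because $z^{-4}\ne z$ and $z^2,z^{-3}\notin C$. So $S$ is product-free.

As $|N|\ge6$, Lemma~\ref{half} shows that the fibres over $0$ and $3$ are blocked. If $\varphi(e)=2$ and $e$ is unblocked, then $e^{-1}z^{-2}\notin C$, so $e\in\{z,z^{-4}\}$. Since $z^{-4}\in SS$, we have $e=z$.

Now $z^{-3}=z^{-1}z^{-2}$ is blocked. If $z^{-3}=xy$ with $x,y$ unblocked, then $\varphi(x)=\varphi(y)=2$. So $x=y=z$, contrary to $z^5\neq1$. Hence $z^{-3}$ is a witness.
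\end{proof}

For index $2$ we use Harris's inequality~\cite{Har}, which states that decreasing events are positively correlated under a product measure. The conditioning follows the proof of Janson's inequality by Boppana and Spencer~\cite{BoS}.

\begin{prop}\label{two}
Let $N$ have index $2$ in $G$ and order $\nu\ge25000$. Suppose that $|C_N(u)|\le\nu/10$ for every $u\in N\setminus\{1\}$. Then $G$ is not filled.
\end{prop}
\begin{proof}
Put $O=G\setminus N$. Since $N$ is not abelian, there is $g\in O$ with $z=g^2\ne1$. We work in $\Lambda(z)$. Let $O_0$ consist of those $x\in O$ which satisfy $x^2\ne z$ and are neither equal nor adjacent to $g^{-1}$.

For $u\in N\setminus\{1\}$ and $u'\in N$, the equation $tut^{-1}=u'$ has at most $|C_N(u)|\le\nu/10$ solutions $t\in O$. The same bound holds for $t^2=u$, whose solutions commute with $u$.

Fix $u\in N\setminus\{1,z,z^{-1}\}$. At most $2(\nu/10+7)$ elements $t\in O$ have $t\notin O_0$ or $tu\notin O_0$. If $t$ and $tu$ are adjacent, then
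\[
tut^{-1}=z^{\pm1},\qquad t^2=zu^{-1},\qquad\text{or}\qquad (tu)^2=zu .
\]
So for at least $0.4\nu-14$ values of $t$, the pair $\{t,tu\}$ is an independent subset of $O_0$. The pair indexed by $t$ meets only those indexed by $t$ and $tu^{\pm1}$. We can therefore select disjoint such pairs $P_1,\dots,P_M$ with $M\ge0.133\nu$.

Form $T$ by including each element of $O_0$ independently with probability $1/7$. Let $E_i$ be the event that $T$ is independent and contains none of $P_1,\dots,P_{i-1}$. Let $E_i'\supset E_i$ be the event that $T\setminus P_i$ has these properties. Let $R_i$ be the event that $T$ contains none of the at most $12$ neighbours of elements of $P_i$. The events $E_i'$ and $R_i$ are decreasing and do not depend on $T\cap P_i$, and together they imply $E_i$. Harris's inequality gives
\[
\Pr(P_i\subset T\text{ and }E_i)\ge 7^{-2}\Pr(R_i\cap E_i')\ge 7^{-2}(6/7)^{12}\Pr(E_i)>0.0032\Pr(E_i).
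\]
Hence, conditionally on $T$ being independent, the probability that $u\notin T^{-1}T$ is at most $\exp(-0.0032\cdot0.133\,\nu)$. This is less than $1/\nu$ for $\nu\ge25000$. So there is an independent set $T\subset O_0$ with
\[
N\setminus\{1,z,z^{-1}\}\subset T^{-1}T .
\]

Put $S=T\cup\{z,g^{-1}\}$ if $g^4\ne1$, and $S=T\cup\{z\}$ otherwise. By Lemma~\ref{indep}, $S$ is product-free. In the first case $z^{-1}=(g^{-1})^2$ and $g^3=z(g^{-1})^{-1}$ are blocked. In the second case $z^{-1}=z$, and $g^3$ is blocked because its square is $z$.

In both cases $z$ is the only unblocked element of $N$. A factorisation of $g^3$ into two unblocked elements would therefore have factors $z$ and $g$. But $g$ is blocked, since $g^2\in S$. Hence $g^3$ is a witness.
\end{proof}

\section{Product-free sets in affine groups}\label{saffine}

\begin{prop}\label{affine}
Let $G=V\rtimes Q$, where $V$ is a faithful irreducible $\F_pQ$-module. Suppose that one of the following holds.
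\begin{enumerate}
\item The prime $p$ is odd, and $Q$ is $D_8*Q_8$ or a dihedral group of order at least $6$.
\item We have $p=2$, $|V|=2^{10}$ and $Q=D_{22}$.
\end{enumerate}
Then $G$ is not filled.
\end{prop}
\begin{proof}
Choose $\rho,\sigma\in Q$ of orders $n\ge3$ and $2$, with $\sigma\rho\sigma=\rho^{-1}$. We take them to generate $Q$ if $Q$ is dihedral, and the factor $D_8$ otherwise. There is a subgroup $Q_0$ of index $2$ containing $\rho$ but not $\sigma$. No element of $Q\setminus Q_0$ has square $\rho$.

We next choose a vector $v$, and we write $v^*=-\sigma v$.

For odd $p$, the involution $\sigma$ is not central, so it fixes some $v\ne0$. Then $v^*=-v$. The vectors $v$ and $\rho v$ are linearly independent. Otherwise $\rho^{-1}v=\sigma\rho\sigma v=\rho v$, so the non-trivial normal subgroup $\langle\rho^2\rangle$ would fix $v$, and hence all of $V$.

For $p=2$, we may identify $V$ with $\F_{1024}$ so that $\rho w=\zeta w$ and $\sigma w=\kappa w^{32}$, where $\zeta$ has order $11$ and $\kappa\neq0$. Each of the $15$ non-trivial $\F_2$-linear relations among $v,v^*,\rho v,\rho v^*$ is a non-zero polynomial equation in $v$ of degree at most $32$. As $15\cdot32<1024$, we can choose $v$ so that these four vectors are linearly independent.

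Write the elements of $G$ as pairs, with $(w,q)(w',q')=(w+qw',qq')$, and identify $\rho$ with $(0,\rho)$. Let $X_i$ be the coset of $V$ lying over $\rho^i\sigma$. Put $t=(v,\sigma)$, so that $t^{-1}=(v^*,\sigma)$. In $\Lambda(\rho)$, the element $t$ has at most three neighbours in $X_{-1}$. Its other neighbours are the elements $(w,\rho\sigma)$ of $X_1$ with
\[
w\in D=\{v,\rho v,\rho v^*\}.
\]

In the graph $\Lambda(\rho)$ on $Q$, the neighbours of $\rho^i\sigma$ are $\rho^{i\pm1}\sigma$. Choose a maximal independent subset $I$ of $Q\setminus Q_0$ which contains $\rho\sigma$, and which contains $\rho^{-2}\sigma$ if $n\ge5$. Then $\rho^{-1}\sigma\in I$ only if $n=4$. Let $S$ consist of $\rho$, $t$ and all elements over $I$ which are not adjacent to $t$. By Lemma~\ref{indep}, $S$ is product-free.

\medskip\noindent
{\bf Claim 1.} An unblocked element $x$ over $Q\setminus(Q_0\cup I)$ lies in $X_0\cup X_2$.

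\smallskip
By the maximality of $I$, the element $x$ has a neighbour over $I$. This neighbour is not in $S$, so it is adjacent to $t$. It therefore lies in $X_1$, or else it lies in $X_{-1}$ and $n=4$. The claim follows.

\medskip\noindent
{\bf Claim 2.} The only unblocked element over $\rho$ or $\rho^{-1}$ is $\rho$.

\smallskip
Let $u=(w,\rho)$ be unblocked. Then $ut$, $ut^{-1}$ and $tu^{-1}$ lie in $X_1\setminus S$, so
\[
w+\rho v,\quad w+\rho v^*,\quad v-\sigma\rho^{-1}w\ \in\ D .
\]
For odd $p$, the first two conditions force $w=0$. For $p=2$ they also allow $w=\rho(v+v^*)$, but then the third vector is $v^*\notin D$. So $u=\rho$.

If $u=(w,\rho^{-1})$ is unblocked, then $tu$ and $t^{-1}u$ lie in $X_1\setminus S$. So $v+\sigma w$ and $v^*+\sigma w$ lie in $D$. This is impossible, since $v-v^*\notin D-D$. The claim is proved.

\medskip
The element $g=\rho t^{-1}\in X_1$ is blocked. Suppose that $g$ is the product, in some order, of unblocked elements $u$ over $Q_0$ and $x$ over $Q\setminus Q_0$. Each coset over $I$ has all but at most three of its $|V|\ge9$ elements in $S$. If $x$ were over $I$, Lemma~\ref{half} would give $u\in SS^{-1}\cup S^{-1}S$. So Claim~1 gives $x\in X_0\cup X_2$, and then Claim~2 gives $u=\rho$.

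Hence $x=t^{-1}$ or $x=\rho t^{-1}\rho^{-1}$. Both are adjacent to $t^{-1}\rho^{-1}=(v^*,\rho\sigma)$, which belongs to $S$. So $x$ is blocked, and this contradiction shows that $g$ is a witness.
\end{proof}

\section{Product-free sets in permutation groups}\label{sperm}

In this section $G$ is a transitive permutation group, acting on the left. We fix a point $o$, and for each point $\alpha$ we put
\[
F_\alpha=\{x\in G: x(o)=\alpha\}.
\]
Babai and S\'os~\cite{BaS} observed that $F_\alpha$ is product-free for $\alpha\ne o$. Kedlaya~\cite{Ked} obtained larger product-free sets by taking the elements which send $o$ into a set $A$ and send $A$ off itself. The sets below are variants of his.

\subsection{Doubly transitive groups}

\begin{prop}\label{2trans}
Let $G$ be doubly transitive of degree $m\ge7$, with non-trivial two-point stabilisers. Then $G$ is not filled.
\end{prop}
\begin{proof}
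Fix $\alpha\ne o$, let $K$ be the pointwise stabiliser of $\{o,\alpha\}$, and let $\lambda$ be a point moved by $K$. Put $C=\{c\in F_\alpha:c(\alpha)\ne\lambda\}$, so that $|C|>|F_\alpha|/2$. Choose $b_1,b_2\in F_\lambda$ with
\[
b_i(\alpha)\ne\alpha,\quad b_i(\lambda)\ne\alpha,\quad b_1(\alpha)\ne b_2(\alpha),\quad b_1b_2^{-1},\,b_2b_1^{-1}\notin F_\alpha .
\]
This can be done by choosing $b_1$ subject to two conditions and then $b_2$ subject to five. Each condition forbids one value at one point, and excludes at most $|K|$ of the $(m-1)|K|$ elements of $F_\lambda$.

Put $S=C\cup\{b_1,b_2\}$. If $xy=w$ in $S$, then $x$ sends $y(o)\in\{\alpha,\lambda\}$ to $w(o)\in\{\alpha,\lambda\}$. This forces $x\in C$ and $y(o)=w(o)=\lambda$. But then $x=wy^{-1}\notin F_\alpha$. So $S$ is product-free.

Let $g\in F_\alpha\setminus C$. The elements $g^{-1}b_1$ and $g^{-1}b_2$ lie in $F_\alpha$ and differ at $\alpha$, so one of them is in $C$. Hence $g$ is blocked. Suppose that $g=xy$ and put $\omega=y(o)$, so that $x(\omega)=\alpha$.
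\begin{enumerate}
\item If $\omega=o$, then $y\in C^{-1}C$ by Lemma~\ref{half}. If $\omega=\alpha$, then likewise $x\in CC^{-1}$.
\item If $\omega=\lambda$, then $xb_1$ and $xb_2$ lie in $F_\alpha$ and differ at $\alpha$. So $x\in SS^{-1}$.
\item Otherwise, the elements $c\in F_\alpha$ with $c(\alpha)=\omega$ form a left coset of $K$ contained in $C$. Since $K$ moves $\lambda$, one of them has $c(\lambda)\ne y(\alpha)$. Then $c^{-1}y\in C$, so $y\in SS$.
\end{enumerate}
Hence $g$ is a witness.
\end{proof}

\subsection{Groups of rank three}

An \emph{orbital} is an orbit of $G$ on ordered pairs of points. For a symmetric orbital $\Gamma$ we write $\Gamma(\alpha)$ for the set of $\beta$ with $(\alpha,\beta)\in\Gamma$. If $G$ has rank three and even order, its two non-diagonal orbitals are symmetric, and so they form complementary graphs.

\begin{prop}\label{rank3}
Let $G$ be primitive of rank three and even order, with all two-point stabilisers of order at least $3$. Suppose that in each of the two orbital graphs, for every edge $\{\alpha,\beta\}$, at least $8$ points other than $\beta$ are adjacent to $\alpha$ and not to $\beta$. Then $G$ is not filled.
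\end{prop}
\begin{proof}
Both graphs are connected, so neither is complete multipartite. As there are at least six points, one of the graphs contains a triangle. Call it $\Delta$ and call the other $\Gamma$.

By a theorem of Olariu~\cite{Ol}, a connected graph which is neither triangle-free nor complete multipartite contains an induced triangle with a pendant edge. So there is a $\Delta$-triangle $\{\alpha,\beta,\lambda\}$ with $\lambda\in\Delta(o)$ and $\alpha,\beta\in\Gamma(o)$. Put $P=\Gamma(\alpha)\cap\Delta(o)$. Then $|P|\ge8$ and $\lambda\notin P$.

Let $k$ be the order of the stabiliser of an ordered pair in $\Delta$. There are $|P|k\ge8k$ elements $b\in F_\lambda$ with $b^{-1}(o)\in P$. Among them choose $b_1$ with $b_1(\lambda)\notin\{\alpha,\beta\}$, and put $\pi=b_1^{-1}(o)$. Then choose $b_2$ among them with
\[
b_2(\lambda)\notin\{\alpha,\beta\},\qquad b_2(\pi)\notin\{o,\alpha,\beta\},\qquad b_2^{-1}(o)\notin\{b_1^{-1}(\alpha),b_1^{-1}(\beta)\}.
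\]
This is possible because each of the seven conditions excludes at most $k$ elements. We now have $b_2^{-1}(o)\ne\pi$, and $b_jb_i^{-1}\notin F_\alpha\cup F_\beta$ for all $i,j$.

Let $g$ send $(o,\lambda)$ to $(\alpha,\beta)$. Then $s_0=gb_1$ lies in $F_\beta$ and $s_0^{-1}(\alpha)=\pi$. Put
\[
\begin{gathered}
C=F_\alpha\setminus\{g\},\qquad B=\{s\in F_\beta: s^{-1}(\alpha)\notin P\cup\{\lambda\}\},\\
S=C\cup B\cup\{s_0,b_1,b_2\}.
\end{gathered}
\]
Suppose that $xy=w$ in $S$. Then $x$ sends $(o,y(o))$ to an edge $(x(o),w(o))$ of the triangle. So $y(o)=\lambda$, and $y=b_i$ for some $i$. Each of the following cases is impossible.
\begin{enumerate}
\item If $x\in F_\lambda$, then $x$ is some $b_j$, and $b_j(\lambda)\in\{\alpha,\beta\}$.
\item If $w\in F_\lambda$, then $w$ is some $b_j$, and $b_jb_i^{-1}=x\in F_\alpha\cup F_\beta$.
\item If $x\in F_\beta$ and $w\in F_\alpha$, then $x^{-1}(\alpha)=\lambda$.
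\item If $x\in F_\alpha$ and $w\in F_\beta$, then $w^{-1}(\alpha)=b_i^{-1}(o)\in P$. So $w=s_0$, $i=1$ and $x=g$.
\end{enumerate}
Thus $S$ is product-free.

The element $g=s_0b_1^{-1}$ is blocked. Suppose that $g=xy$ and put $\omega=y(o)$, so that $x(\omega)=\alpha$.
\begin{enumerate}
\item If $\omega=o$, then $y\in C^{-1}C$ by Lemma~\ref{half}.
\item If $\omega\in\Gamma(o)$, then at least three elements $c\in F_\alpha$ have $c(\omega)=o$, and each has $xc^{-1}\in F_\alpha$. For one of them neither $c$ nor $xc^{-1}$ equals $g$. So $x\in CC$.
\item If $\omega\in P$, then at least three elements $c\in F_\alpha$ have $c(\alpha)=\omega$, and each has $c^{-1}y\in F_\alpha$. In the same way, $y\in CC$.
\item If $\omega=\lambda$, then one of $xb_1,xb_2$ lies in $C$. So $x\in SS^{-1}$.
\item Otherwise $\omega\in\Delta(o)\setminus(P\cup\{\lambda\})$. At least three elements $s\in B$ have $s(\omega)=\alpha$, and each has $sy\in F_\alpha$. So $y\in B^{-1}C$.
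\end{enumerate}
Hence $g$ is a witness.
\end{proof}

\subsection{Groups acting on geometries}

\begin{lem}\label{opp}
Let $G$ act transitively on the points of a point-line geometry. Let $\Gamma$ be a symmetric non-diagonal orbital, and call the pairs in $\Gamma$ opposite. Suppose that the following hold.
\begin{enumerate}
\item If a line contains a point opposite to a point $\omega$, then exactly one point of the line is not opposite to $\omega$.
\item There is a set $A\subset\Gamma(o)$, containing two distinct collinear points, such that $A\times A$ misses $\Gamma$ and meets every other orbital.
\end{enumerate}
Then $G$ is not filled.
\end{lem}
\begin{proof}
Enlarge $A$ to a maximal subset of $\Gamma(o)$ containing no opposite pair, and put $S=\bigcup_{\alpha\in A}F_\alpha$. If $x,y\in S$, then $xy(o)$ is opposite to $x(o)\in A$. In particular $S$ is product-free.

Let $y\notin S$ and put $\omega=y(o)$. If $\omega\in\Gamma(o)$, then by maximality $\omega$ is opposite to some $\alpha\in A$. An element $x$ sending $(o,\alpha)$ to $(\alpha,\omega)$ then satisfies $x,x^{-1}y\in S$. If $\omega\notin\Gamma(o)$, then some $x$ sends $(o,\omega)$ into $A\times A$, and $x,xy\in S$. In both cases $y$ is blocked. So $S$ is locally maximal.

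Take a line through distinct points $\alpha,\alpha'\in A$, and let $\omega$ be its point which is not opposite to $o$. By (1), any point opposite to $\omega$ is opposite to $\alpha$ or to $\alpha'$, and so lies outside $A$. Hence $\omega\ne o$, and $F_\omega$ is disjoint from $S\cup SS$.
\end{proof}

For the standard facts on the geometries below, see \cite{BCN,BVM,VM}.

\begin{prop}\label{geom}
The group $G$ is not filled in each of the following cases.
\begin{enumerate}
\item It acts distance-transitively on the collinearity graph of a non-degenerate polar space of rank at least two, whose lines have at least three points. Square grids are allowed.
\item It acts distance-transitively on the collinearity graph of a generalised hexagon or octagon, with at least three points on each line and at least two lines on each point.
\item It is one of the simple groups $F_4(q)$, ${}^2E_6(q)$, $E_6(q)$, $E_7(q)$, $E_8(q)$.
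\end{enumerate}
\end{prop}
\begin{proof}
We verify the hypotheses of Lemma~\ref{opp}.

(1) Call two distinct points opposite if they are not collinear. The first hypothesis is the axiom that a point is collinear with one or all points of a line. For $A$ take two collinear points opposite to $o$.

(2) The collinearity graph has diameter $d=3$ or $4$. Call points at distance $d$ opposite. Each line has a unique point nearest to a given point, and this gives the first hypothesis.

Start at a point $\alpha_0\in\Gamma(o)$. Given $\alpha_i\in\Gamma(o)$, take a line through it other than the one last used, and choose on that line a point $\alpha_{i+1}\ne\alpha_i$ of $\Gamma(o)$. The path $\alpha_0,\dots,\alpha_{d-1}$ is a geodesic, and we take its vertices for $A$.

(3) We use the root shadow space of the building of $G$, which is a root filtration space in the sense of Cohen and Ivanyos~\cite{CI1,CI2}. Its lines have at least three points. The orbitals of $G$ are five symmetric relations $R_{-2},\dots,R_2$, called equal, collinear, symplectic, special and opposite. The pairs in $R_0\cup R_1$ are exactly those at distance two in the collinearity graph. For each point $\alpha$, the sets $R_{\le-1}(\alpha)$ and $R_{\le0}(\alpha)$ are subspaces, and $R_{\le1}(\alpha)$ is a subspace meeting every line. The last fact is the first hypothesis.

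Fix $\pi\in\Gamma(o)$, and let $A$ consist of the points of $\Gamma(o)$ which are equal or collinear to $\pi$. No two points of $A$ are opposite, and each line through $\pi$ contains a point of $A\setminus\{\pi\}$.

Let $i\in\{0,1\}$. By transitivity there is a pair $(\alpha,\alpha')\in R_i$ with common neighbour $\pi$. The subspaces $R_{\le j}(\alpha)$, for $j=-1,0,1$, all contain $\pi$. So each contains all or none of the other points of the line $\pi\alpha'$. We may therefore move $\alpha'$ along this line into $A\setminus\{\pi\}$ without changing the relation. Doing the same for $\alpha$, we obtain a pair in $R_i\cap(A\times A)$.
\end{proof}

\section{Filled groups in general}\label{sgeneral}

Facts about particular simple groups which are used without proof can be found in \cite{Atlas,BCN,BVM}. A sharply doubly transitive group has a non-trivial abelian normal subgroup. So Proposition~\ref{2trans} applies to every doubly transitive group of degree at least $7$ which has no such subgroup.

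\begin{prop}\label{simple}
A non-abelian simple group $G\notin\cE$ is not filled.
\end{prop}
\begin{proof}
By Theorem~\ref{known} we may assume that $|G|>2000$. We go through the classification of finite simple groups.

The groups $A_n$, $PSL_n(q)$, $PSU_3(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$, the five Mathieu groups, $HS$ and $Co_3$ have doubly transitive actions. The degree is at least $7$, since $|G|>6!$. So Proposition~\ref{2trans} applies.

The remaining classical groups have rank three on the points of their polar spaces, and Proposition~\ref{geom}(1) applies. The groups $G_2(q)$, ${}^3D_4(q)$ and ${}^2F_4(q)'$ are distance-transitive on the points of their generalised hexagons or octagons, and Proposition~\ref{geom}(2) applies. The other groups of Lie type are those of Proposition~\ref{geom}(3).

Eight sporadic groups remain. Each is primitive of rank three on a strongly regular graph with the following parameters.
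\[
\begin{array}{l|rrrr}
G&v&k&\lambda&\mu\\ \hline
J_2&100&36&14&12\\
McL&275&112&30&56\\
Suz&1782&416&100&96\\
Co_2&2300&891&378&324\\
Fi_{22}&3510&693&180&126\\
Ru&4060&1755&730&780\\
Fi_{23}&31671&3510&693&351\\
Fi_{24}'&306936&31671&3510&3240
\end{array}
\]
In each case $k-\lambda-1\ge8$ and $k-\mu\ge8$. Also $|G|>3v^2$, so the two-point stabilisers have order greater than $3$. Hence Proposition~\ref{rank3} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The groups in $\cL$ are filled by Theorem~\ref{known}. Suppose that $G$ is a filled group of least order such that $G\notin\cL$ and $G$ has no quotient in $\cE$. Then every proper quotient of $G$ lies in $\cL$.

By Theorem~\ref{known}, $G$ is not nilpotent and has no quotient $C_3$. Its order is even, exceeds $2000$, and is not of the form $2^ap$ with $p$ an odd prime. Let $V$ be a minimal normal subgroup of $G$, and put $Q=G/V\in\cL$.

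\medskip\noindent
{\bf Case 1:} $V$ is an elementary abelian $p$-group.

\smallskip
Here $V$ is an irreducible $\F_pQ$-module, and $Q$ is neither trivial nor $C_3$. If $Q=C_5$, then $p=2$ and $|V|\le16$, so $G$ is too small. Hence $Q$ is a $2$-group, or $Q=D_{2n}$ with $n\in\{3,5,6,7,11\}$.

Suppose first that $p\nmid|Q|$. Then $p$ is odd, and $G=V\rtimes Q$ by the Schur--Zassenhaus theorem. If the normal subgroup $C_Q(V)$ of $G$ is non-trivial, then $V$ is a minimal normal subgroup of a group in $\cL$. This gives $|V|=p\le11$, so either $|G|=2^ap$ or $|G|\le242$. Therefore $V$ is faithful, and $Q$ has cyclic centre. The case $Q=C_2$ gives $|G|=2p$. So $Q$ is $D_8*Q_8$ or is dihedral of order at least $6$, contrary to Proposition~\ref{affine}.

Suppose next that $p$ divides $|Q|$. Since $G$ is not nilpotent, $Q$ is one of the five dihedral groups above. Its largest normal $p$-subgroup acts trivially on $V$. For odd $p$ this gives $|V|=p$, and $G$ is too small.

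For $p=2$, the irreducible modules of these groups have order at most $2^{n-1}$. So $|G|>2000$ forces $n=11$ and $|V|=2^{10}$, with $V$ faithful. A Sylow $11$-subgroup of $G$ fixes no non-zero vector, so by the Frattini argument its normaliser is a complement to $V$. This again contradicts Proposition~\ref{affine}.

\medskip\noindent
{\bf Case 2:} $V$ is a direct power of a non-abelian simple group.

\smallskip
All groups in $\cL$ are soluble, and $V$ embeds in $G/C_G(V)$. So $C_G(V)=1$. By Proposition~\ref{simple}, $V\ne G$. Hence $V$ lies in a normal subgroup $N$ of index $2$ or $5$ in $G$. By Proposition~\ref{five} the index is $2$.

We check that $|N:C_N(u)|\ge10$ for every $u\in N\setminus\{1\}$. There is a simple factor $T$ of $V$ which $u$ does not centralise, and it suffices to show that $|T:C_T(u)|\ge10$. If $u$ does not normalise $T$, then $C_T(u)=1$. Otherwise $u$ induces a non-trivial automorphism of $T$. The non-abelian simple groups with a proper subgroup of index at most $9$ are $A_5,\dots,A_9$, $PSL_2(7)$ and $PSL_2(8)$. In each of them, every such subgroup has trivial centraliser in the automorphism group. This proves the bound.

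Proposition~\ref{two} now shows that $|V|<25000$. Since $G\le\operatorname{Aut}V$ and $|G|>2000$, one of the following holds.
\begin{enumerate}
\item $V$ is $A_7$, $A_8$, $PSU_3(3)$, $M_{11}$, or $PSL_2(q)$ with $q\ge7$. The usual doubly transitive action of $V$ extends to $\operatorname{Aut}V$, and Proposition~\ref{2trans} applies.
\item $V=PSL_3(q)$ with $q\in\{3,4\}$. If $G\le P\Gamma L_3(q)$, then Proposition~\ref{2trans} applies. Otherwise $G$ contains a duality of the projective plane. It is then distance-transitive on the flags of the plane, which are the points of a generalised hexagon of order $(q,1)$. So Proposition~\ref{geom}(2) applies.
\item $V=A_5\times A_5$. Then $G\le S_5\wr C_2$, and $G$ interchanges the two factors. So $G$ is distance-transitive on the $5\times5$ grid, and Proposition~\ref{geom}(1) applies.
\end{enumerate}
In each case $G$ is not filled. This contradiction proves the theorem.
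\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Let $G$ be filled, with $G\notin\cL$. By Theorem~\ref{main}, $G$ has a quotient $Q\in\cE$. Each group in $\cE$ has a self-centralising subgroup of the following prime order~\cite{Atlas}.
\[
\begin{array}{c|ccccccccccc}
Q&J_1&J_3&J_4&Co_1&He&HN&Th&O'N&Ly&\mathbb B&\mathbb M\\ \hline
p&19&19&43&23&17&19&31&31&67&47&71
\end{array}
\]
Proposition~\ref{kernel} gives $|G|\le8|Q|^3$. Hence there are only finitely many possibilities for $G$.
\end{proof}

\section{Remarks}

The groups in $\cE$ are the sporadic groups which have no faithful transitive action of rank at most three. To block every element outside a union of cosets $F_\alpha$, as in Lemma~\ref{opp}, we needed a set of points which avoids one orbital and realises all the others. For groups of Lie type the building supplies such a set. We have no corresponding construction for the groups in $\cE$, and so the following question remains.

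\begin{Q}
Does each group in $\cE$ contain a locally maximal product-free set which is not complete?
\end{Q}

An affirmative answer would complete the solution of Question~\ref{Qmain}. By Lemma~\ref{witness}, it would be enough to exhibit one product-free set and one witness in each of the eleven groups.

\end{document}
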